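\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\vh{\varphi}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{H\"older--Zygmund classes on arbitrary families of curves}
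\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the families of curves that detect H\"older--Zygmund regularity in dimension at most three.
A bounded family detects the class $\La_s$ if and only if its velocities span the ambient space at every point, locally uniformly.
The family need not be continuous or measurable, and it need not consist of foliations.
In higher dimensions, a continuous function that is uniformly smooth along such a family has Taylor expansions of all orders outside a set of codimension four.
An explicit rational function on the quaternions shows that this codimension is optimal and that the characterization fails from dimension four on.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks on which curves a function must be tested in order to recognize its H\"older--Zygmund regularity.
Up to dimension three we obtain a complete answer.

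\begin{theorem}\label{thm:main}
Let $d\le 3$, $r>1$, and $0<s\le r$. Let $\Ga$ be an $r$-bounded family of curves in an open set $U\subseteq\R^d$.
Then the two assertions below are equivalent.
\begin{enumerate}
\item Every continuous function $f:U\to\R$ with
\begin{equation}\label{eq:hyp}
\sup_{\ga\in\Ga}\|f\circ\ga\|_{\La_s}<\infty
\end{equation}
belongs to $\La_s^{\loc}(U)$.
\item $\Ga$ is uniformly spanning.
\end{enumerate}
\end{theorem}

Here $\La_s^{\loc}$ is the local H\"older class $\cC^{m,\al}$ if $s=m+\al$ with $0<\al<1$, and the local Zygmund class $\cZ^{m,1}$ if $s=m+1$.
A set $\Ga$ of $\cC^1$-curves $\ga:\R\to U$ is \emph{$r$-bounded} if $\sup_{\ga\in\Ga}\|\ga'\|_{\La_{r-1}}<\infty$.
Short arcs are covered by the reparameterization $t\mapsto\ga(\de\sin t)$.
The \emph{velocity set} $V(x)$ consists of all limits of sequences $\ga_n'(t_n)$ with $\ga_n\in\Ga$ and $\ga_n(t_n)\to x$.
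We call $\Ga$ \emph{uniformly spanning} if for each compact $K\subseteq U$ there is $a>0$ such that
\[
\text{for all $x\in K$ and all unit vectors $\xi$ there is $v\in V(x)$ with $|v\cdot\xi|\ge a$.}
\]
This holds, for instance, if through each point there pass $d$ curves of $\Ga$ whose velocities have determinant bounded away from zero.
Nothing is assumed about the way in which these curves depend on the point.

Two extreme cases have long been known.
One may test on \emph{all} smooth curves, and then no uniformity in the curve is needed.
This is due to Boman \cite{Boman} for the H\"older--Lipschitz classes and to Rainer \cite{Rainer} for the Zygmund classes.
Or one may test, uniformly, on the lines parallel to the axes; see \cite[Theorem 9.1]{Krantz}.
The contrast between the two statements is pointed out in \cite{Rainer}, and it was the starting point of this work.

Between the extremes lies the theorem of Journ\'e \cite{Journe}, a basic tool in smooth dynamics.
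For non-integer $s$, a function is of class $\La_s^{\loc}$ if it is uniformly of class $\La_s$ on the leaves of two transverse continuous foliations with uniformly smooth leaves.
Wilkinson \cite{Wilkinson} extended it to plaque families.
The related results in \cite{LMM,HK,RT} require absolutely continuous foliations.
In these works the leaves or plaques vary continuously with the base point.
Theorem \ref{thm:main} shows that for $d\le3$ none of this structure matters, and it includes the integer values of $s$.

In higher dimensions singularities do occur, but only in codimension four.
We say that $f$ is \emph{$\cC^h$ at $x$} if $f(y)-P(y)=O(|y-x|^h)$ as $y\to x$, for some polynomial $P$.

\begin{theorem}\label{thm:codim}
Let $d\ge4$ and $1<s\le r$. Let $\Ga$ be an $r$-bounded, uniformly spanning family of curves in an open set $U\subseteq\R^d$,
and let $f:U\to\R$ be a continuous function satisfying \eqref{eq:hyp}. Then:
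\begin{enumerate}
\item $f$ belongs locally to the Besov space $B^\si_{p,\infty}$ for $1\le p<\infty$ and $0<\si<\min\{s,1+4/p\}$.
In particular, if $s>2$, then $f\in W^{2,p}_{\loc}(U)$ for all $p<4$.
\item For $1\le h<s$, the set of points at which $f$ is not $\cC^h$ has Hausdorff dimension at most $d-4\,\frac{s-h}{s-1}$.
\item If the hypotheses hold for all $r$ and $s$, then $f$ has Taylor expansions of all orders outside a set of Hausdorff dimension at most $d-4$.
\end{enumerate}
\end{theorem}

The number four cannot be improved in either theorem.

\begin{theorem}\label{thm:example}
Let $d\ge4$ and consider the continuous function
\[
u(x)=\frac{(x_1^2+x_2^2)(x_1^2+x_3^2)(x_1^2+x_4^2)}{x_1^2+x_2^2+x_3^2+x_4^2},\qquad x\in\R^d.
\]
Through every point there pass $d$ mutually orthogonal lines on which $u$ is a polynomial of degree at most $4$.
Yet for $h>4$ the function $u$ is not $\cC^h$ at any point of $\{0\}\times\R^{d-4}$.
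Consequently Theorem \ref{thm:main} fails for $d\ge4$ and $s>4$, and the bound $d-4$ in Theorem \ref{thm:codim}(3) is attained.
\end{theorem}

Variants of this example show that, for $d\ge4$, the passage from separate smoothness to smoothness breaks down
if the lines are allowed to deviate from the coordinate directions by an arbitrarily small angle; see Remark \ref{rem:dense}.

The proofs rest on an algebraic model problem. For $0<a<1$ and $m\ge1$, let $\cS_d(a,m)$ be the set of continuous functions $u:\R^d\to\R$ with the following property:
for each $x\in\R^d$ and each unit vector $\xi$ there is a unit vector $v$ such that $|v\cdot\xi|\ge a$ and $t\mapsto u(x+tv)$ is a polynomial of degree at most $m$.
Let $\cS_d$ be the union of all $\cS_d(a,m)$, and let $\Sing u$ be the closed set of points near which $u$ is not real analytic.

\begin{theorem}\label{thm:lines}
Every $u\in\cS_d$ is semialgebraic. If $d\le3$, then $u$ is a polynomial. If $d\ge4$, then $\Sing u$ has Hausdorff dimension at most $d-4$.
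\end{theorem}

The threshold has an elementary source: two planes through the origin share a line in $\R^3$, but need not do so in $\R^4$.

Section \ref{sec:prelim} collects preliminaries, and Theorem \ref{thm:lines} is proved in Section \ref{sec:lines}.
In Section \ref{sec:testing} we deduce Theorem \ref{thm:main} by a blow-up argument. Section \ref{sec:four} treats $d\ge4$.
Several techniques are borrowed from other fields.
Deriving regularity from a Liouville theorem follows Simon \cite{Simon}.
The dimension count that gives algebraicity is in the spirit of Siegel \cite{Siegel} and of Colding and Minicozzi \cite{CM}.
The bound on the singular set adapts the dimension reduction of Federer \cite{Federer} and Almgren (see \cite{White}), with semialgebraicity in place of a monotonicity formula.
Homogeneous singular solutions built from quaternions were used by Nadirashvili and Vl\u adu\c t \cite{NV} for fully nonlinear elliptic equations.

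\subsection*{Notation}
We write $B(x,\rho)$ for closed balls, $B_\rho=B(0,\rho)$, and $\|f\|_X=\sup_X|f|$.
The space of polynomials of degree at most $N$ is $\cP_N$.
Finite differences are $\De_hf=f(\cdot+h)-f$ and $\De_h^m=(\De_h)^m$.
\emph{Homogeneous} means positively homogeneous, and $\dim$ applied to a set is Hausdorff dimension.

\section{H\"older--Zygmund classes}\label{sec:prelim}

\subsection{Function spaces}
Let $s>0$ and let $m>s$ be an integer. The Banach space $\La_s(\R^d)$ consists of the continuous functions with
\[
\|f\|_{\La_s}=\|f\|_{\R^d}+\sup_{h\ne0}|h|^{-s}\|\De_h^mf\|_{\R^d}<\infty .
\]
Different choices of $m$ give equivalent norms; see \cite{Krantz}.
With $L^p$-norms in place of the supremum norms one obtains $B^s_{p,\infty}(\R^d)$.
A function $f$ on $U$ belongs to $\La_s^{\loc}(U)$ if $\chi f\in\La_s(\R^d)$ for all $\chi\in\cC_c^\infty(U)$, and likewise for the other local spaces.

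\subsection{Approximation by polynomials}
We use four classical facts in one variable; see \cite{DL}.
For $P\in\cP_m$, Markov's inequality gives $\|P'\|_{[-1,1]}\le m^2\|P\|_{[-1,1]}$,
and Chebyshev's inequality gives $|P(t)|\le(2|t|)^m\|P\|_{[-1,1]}$ for $|t|\ge1$.
A trigonometric polynomial $T$ of degree $m$ obeys Bernstein's inequality $\|T'\|_\R\le m\|T\|_\R$.
Finally, by Whitney's theorem, on each interval $J$ a function $g\in\La_s(\R)$ is within $C\|g\|_{\La_s}|J|^s$ of a polynomial of degree at most $s$.
By integration, the curves of an $r$-bounded family are within $C|J|^r$ of polynomial curves of degree at most $r$.

We say that a scalar or vector valued function $g$ on $[-1,1]$ is \emph{of order $s$ with constants $(L,M)$} if
for each $\tau\in(0,1]$ there is a polynomial $P$ of degree at most $M$ with $\|g-P\|_{[-\tau,\tau]}\le L\tau^s$.
This property passes to uniform limits. It also passes, with new constants, to products of bounded functions.

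\begin{lemma}\label{lem:order}
\begin{enumerate}
\item Let $g$ be of order $s$ with constants $(L,M)$, and let $|g|\le L$. Let $\be=1$ if $s>1$, and $0<\be<s$ otherwise.
Then $|g(t)-g(0)|\le CL|t|^\be$, where $C=C(s,\be,M)$.
\item Let $c:[-1,1]\to\R^d$ be $L$-Lipschitz and of order $r\ge1$ with constants $(L,M)$, and let $\psi\in\cC_c^\infty(\R^d)$.
Then $\psi\circ c$ is of order $r$ with constants $(C,M\lceil r\rceil)$, where $C=C(L,r,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P_k$ approximate $g$ within $L2^{-ks}$ on $J_k=[-2^{-k},2^{-k}]$, with $P_0=0$.
By Markov's inequality, $|P_{j+1}'-P_j'|\le CL2^{j(1-s)}$ on $J_{j+1}$. For $2^{-k-1}<|t|\le2^{-k}$ we get
\[
|g(t)-g(0)|\le 2L2^{-ks}+CL|t|\sum_{j<k}2^{j(1-s)}\le CL|t|^\be .
\]

(2) Let $T$ be the Taylor polynomial of $\psi$ at $c(0)$ of degree $\lceil r\rceil$, and let $P$ approximate $c$ within $L\tau^r$ on $[-\tau,\tau]$.
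Both $\psi\circ c-T\circ c$ and $T\circ c-T\circ P$ are bounded by $C\tau^r$ on this interval.
\end{proof}

\subsection{Chains of curves}
Let $a,b\in(0,1]$ and $L\ge1$. We consider sets $\cF$ of $\cC^1$-curves $\ga:[-1,1]\to\R^d$ with the following properties.
\begin{itemize}
\item[(F1)] $|\ga'(t)|\le L$ and $|\ga'(t)-\ga'(0)|\le L|t|^b$ for all $\ga\in\cF$ and all $t$.
\item[(F2)] For each $x\in\R^d$ and each unit vector $\xi$ there is $\ga\in\cF$ with $\ga(0)=x$ and $|\ga'(0)\cdot\xi|\ge a$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Let $0<\be\le1$. There are $\de\in(0,1]$ and $C$, depending only on $a,b,L,\be$, with the following property.
Let $g$ be continuous, let $y\in\R^d$, and suppose that $|g(\ga(t))-g(\ga(0))|\le H|t|^\be$ for $|t|\le1$ and all $\ga\in\cF$ with $\ga(0)\in B(y,1)$.
Then $|g(x)-g(y)|\le CH|x-y|^\be$ for $x\in B(y,\de)$.
\end{lemma}

\begin{proof}
Let $x\ne y$ and apply (F2) with $\xi=(y-x)/|y-x|$. Put $t=\pm aL^{-2}|x-y|$, with the sign of $\ga'(0)\cdot\xi$.
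Then $|x+t\ga'(0)-y|^2\le(1-a^2L^{-2})|x-y|^2$. By (F1), if $\de$ is small, $x_1=\ga(t)$ satisfies $|x_1-y|\le\la|x-y|$ with a fixed $\la<1$.
Moreover $|g(x_1)-g(x)|\le H|x-y|^\be$. Repeat the step from $x_1$, and so on.
The resulting points converge to $y$, and the claim follows from the continuity of $g$ by summing a geometric series.
\end{proof}

\section{Polynomial behavior on lines}\label{sec:lines}

This section contains the proof of Theorem \ref{thm:lines}.
The class $\cS_d(a,m)$ is invariant under translations and dilations of $\R^d$, under multiplication by constants, and under addition of elements of $\cP_m$.
It is closed under locally uniform convergence, because the unit sphere is compact.
By Markov's inequality and Lemma \ref{lem:chain}, each locally bounded subset of $\cS_d(a,m)$ is locally equi-Lipschitz.

\subsection{Algebraicity}

\begin{proposition}\label{prop:alg}
For each $u\in\cS_d$ there is a nonzero polynomial $Q$ with $Q(x,u(x))=0$ for all $x$. The function $u$ is semialgebraic.
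\end{proposition}

\begin{proof}
Let $u\in\cS_d(a,m)$, and let $\cL$ be the set of all lines on which $u$ is a polynomial of degree at most $m$.
Let $W_k$ be the vector space of continuous functions that are polynomials of degree at most $k$ on every line of $\cL$.

\begin{claim*}
$W_k$ has dimension at most $Ck^d$ for $k\ge1$.
\end{claim*}

Put $\la=\sqrt{1-a^2}$ and $\la'=(1+\la)/2$. Through each $x\ne0$ there is a line of $\cL$ that passes within $\la|x|$ of the origin.
It meets $B_{\la'|x|}$ in a segment of half-length at least $(\la'-\la)|x|$, whose midpoint is within $|x|$ of $x$.
Chebyshev's inequality gives $|w(x)|\le(2/(\la'-\la))^k\|w\|_{B_{\la'|x|}}$ for $w\in W_k$.
By iteration there is an integer $\nu=\nu(a)\ge1$ such that
\[
|w(x)|\le(2+|x|)^{\nu k}\|w\|_{B_1},\qquad x\in\R^d,\ w\in W_k .
\]
Set $\tilde w(x)=w(x)(1+|x|^2)^{-\nu k}$. Since $2(2+|x|)\le1+|x|^2$ for $|x|\ge4$, we have $\|\tilde w\|_{\R^d}=\|\tilde w\|_{B_4}$.

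Write a line of $\cL$ as $x_0+tv$ with $|v|=1$ and $x_0\perp v$, and substitute $t=(1+|x_0|^2)^{1/2}\tan\theta$.
On this line $\tilde w$ becomes a $\pi$-periodic trigonometric polynomial in $\theta$ of degree at most $2\nu k$.
As $|d\theta/dt|\le1$, Bernstein's inequality shows that $\tilde w$ is Lipschitz on the line with constant $2\nu k\|\tilde w\|_{B_4}$.
By Lemma \ref{lem:chain},
\[
|\tilde w(x)-\tilde w(y)|\le Ck\|\tilde w\|_{B_4}|x-y|\qquad\text{for }|x-y|\le\de .
\]
So if $w$ vanishes on a net in $B_4$ of mesh $\min\{\de,1/(2Ck)\}$, then $w=0$. There is such a net with $O(k^d)$ points, and the claim follows.

The functions $x^\iota u^j$ with $|\iota|\le k$ and $j\le k$ lie in $W_{k(m+1)}$, and there are at least $k^{d+1}/d!$ of them.
For large $k$ they are linearly dependent, which gives $Q$.
Take a cylindrical decomposition adapted to $Q$; see \cite[Theorem 2.3.1]{BCR}.
Over each open cell of $\R^d$ the zero set of $Q$ consists of finitely many disjoint graphs of continuous semialgebraic functions, and $u$, being continuous, is one of these functions.
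The graph of $u$ is the closure of the union of its parts over the open cells. Hence it is semialgebraic.
\end{proof}

\subsection{Tangent functions}
By Puiseux's theorem, a semialgebraic function of $\rho>0$ either vanishes for small $\rho$ or is asymptotic to $c\rho^\al$ as $\rho\to0$, with $c\ne0$ and $\al$ rational.
The same holds as $\rho\to\infty$. In particular, bounded semialgebraic functions have limits at $0$ and at $\infty$.

\begin{lemma}\label{lem:tangent}
Let $u\in\cS_d$.
\begin{enumerate}
\item If $u$ is not a polynomial, then $\cS_d$ contains a homogeneous function that is not a polynomial.
\item For each $x\in\Sing u$ there are a rational number $\al=\al(x)>0$ and a polynomial $P_x$ of degree at most $\al$ such that
\[
u_{x,\rho}:=\rho^{-\al}(u-P_x)(x+\rho\,\cdot)
\]
converges locally uniformly, as $\rho\to0$, to a function $\vh_x\in\cS_d$ that is homogeneous of degree $\al$ and is not a polynomial.
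\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|u\|_{B_\rho}\sim c\rho^\al$ as $\rho\to\infty$, with $c>0$ and $\al\ge0$.
The functions $\rho^{-\al}u(\rho\,\cdot)$, $\rho\ge1$, are locally bounded and lie in a fixed class $\cS_d(a,m)$, so they are locally equi-Lipschitz.
By semialgebraicity they converge pointwise, and hence locally uniformly. The limit $\vh\in\cS_d$ is homogeneous of degree $\al$.
If $\vh$ is a polynomial, repeat the argument with $u-\vh$, whose exponent is smaller than $\al$.
The degrees of the successive polynomials are decreasing nonnegative integers, so after finitely many steps the limit is not a polynomial.

(2) Start with $P=0$. The function $\|u-P\|_{B(x,\rho)}$ does not vanish for small $\rho$, because $x\in\Sing u$.
So it is asymptotic to $c\rho^\al$ as $\rho\to0$.
As in (1), $\rho^{-\al}(u-P)(x+\rho\,\cdot)$ converges locally uniformly to a nonzero $\vh\in\cS_d$, homogeneous of degree $\al$.
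If $\vh$ is a polynomial, add $\vh(\cdot-x)$ to $P$ and repeat. The exponent then increases strictly.

Suppose that the process never stops. Then $u$ has an asymptotic expansion at $x$ in a formal power series $\hat u$, and $Q(\cdot,\hat u)=0$ by Proposition \ref{prop:alg}.
An algebraic power series is the Taylor series of an analytic semialgebraic germ $w$; see \cite[Corollary 8.1.6]{BCR}.
The semialgebraic function $\|u-w\|_{B(x,\rho)}$ is $O(\rho^k)$ for every $k$, so it vanishes for small $\rho$.
This contradicts $x\in\Sing u$.
\end{proof}

\subsection{Dimension reduction}

\begin{lemma}\label{lem:reduction}
Let $d>n\ge1$ and assume that $\cS_j$ consists of polynomials for all $j\le n$.
Then, for $u\in\cS_d$, the set $\Sing u$ is a countable union of sets that admit bi-Lipschitz embeddings into $\R^{d-n-1}$.
\end{lemma}

\begin{proof}
As $\al(x)$ is rational, it is enough to treat the points $x\in\Sing u$ with a fixed value $\al(x)=\al$.
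Put $N=\lfloor\al\rfloor$. For one of the tangent functions $\vh=\vh_x$ consider
\[
T=\{v\in\R^d:\De_v\vh\in\cP_N\}.
\]
This is a subgroup of $\R^d$ that is invariant under positive dilations, and therefore a linear subspace.

\begin{claim*}
$\dim T\le d-n-1$.
\end{claim*}

For $(y,w)\in T\times T^\perp$, the function $\vh(y+w)-\vh(w)$ is a polynomial of degree at most $N$ in $w$.
Since $\De_v^{N+2}\vh=0$ for $v\in T$ and $\vh$ is continuous, it is also a polynomial of degree at most $N+1$ in each coordinate of $y$.
Hence it is a polynomial in $(y,w)$.
So $y+w\mapsto\vh(w)$ belongs to $\cS_d$ and is not a polynomial.
Project the corresponding lines to $T^\perp$; this does not change $v\cdot\xi$ for $\xi\in T^\perp$ and does not increase $|v|$.
We find that $\vh|_{T^\perp}$ is a non-polynomial element of $\cS_j$ with $j=\dim T^\perp$. Thus $j>n$, as claimed.

The unit vectors $v$ with $\dist(v,T)\ge1/2$ form a compact set that is disjoint from $T$. Therefore there are $R,\eta>0$ such that
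\begin{equation}\label{eq:gap}
\|\De_v\vh-P\|_{B_R}\ge2\eta\qquad\text{for all such $v$ and all $P\in\cP_N$.}
\end{equation}
Let $\cN_\vh$ be the open set of all $g\in\cC(\R^d)$ with $\|g-\vh\|_{B_{R+1}}<\eta$.
Since $\cC(\R^d)$ is separable and metrizable, countably many of the sets $\cN_\vh$ cover all the tangent functions in question.
So our points lie in countably many sets of the form
\[
Y=\{x\in\Sing u:\al(x)=\al,\ u_{x,\rho}\in\cN_\vh\text{ for all }\rho\le1/k\}.
\]
Let $x,x'\in Y$ with $0<\rho=|x'-x|\le1/k$, and put $v=(x'-x)/\rho$. Then $u_{x,\rho}(\cdot+v)-u_{x',\rho}\in\cP_N$,
and this polynomial differs from $\De_v\vh$ by less than $2\eta$ on $B_R$. By \eqref{eq:gap}, $\dist(v,T)<1/2$.
Hence the orthogonal projection to $T$ is bi-Lipschitz on each subset of $Y$ of diameter at most $1/k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}
In view of Proposition \ref{prop:alg} and Lemma \ref{lem:reduction} (with $n=3$), it remains to show that $\cS_d$ consists of polynomials for $d\le3$.
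For $d=1$ this is the definition. Let $d\in\{2,3\}$ and assume the statement in lower dimensions.
By Lemma \ref{lem:tangent}(1) we need only consider $u\in\cS_d$ that is homogeneous, of degree $\al\ge0$, say.

By Lemma \ref{lem:reduction} with $n=d-1$, the set $\Sing u$ is countable. It is invariant under dilations, so $u$ is analytic on $\R^d\setminus\{0\}$.

Let $x\ne0$. Choosing $\xi\perp x$, we find a line through $x$ that misses the origin and on which $u$ is a polynomial.
Let $\Pi$ be the plane spanned by this line, with linear coordinates $(t,y)$ in which the line is $\{y=1\}$. By homogeneity,
\[
u(t,y)=\sum_{j\le m}c_jt^jy^{\al-j}\qquad\text{for }y>0 .
\]
Since $y\mapsto u(1,y)$ is analytic at $0$, we have $\al-j\in\{0,1,2,\dots\}$ whenever $c_j\ne0$.
So $u$ is a polynomial on a half-plane, and by analytic continuation on all of $\Pi$.
For $d=2$ this finishes the proof.

For $d=3$ we have shown that $\R^3$ is covered by planes through $0$ on which $u$ is a polynomial. There must be infinitely many of them.
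If $\al$ is not an integer, then $u$ vanishes on all these planes. Otherwise we apply the following claim.

\begin{claim*}
Let $u$ be analytic on $\R^3\setminus\{0\}$ and homogeneous of integer degree $\al\ge-1$.
If $u$ agrees with a polynomial on each of infinitely many planes through $0$, then $u$ is a polynomial.
\end{claim*}

We use induction on $\al$. If $\al=-1$, then $u$ vanishes on these planes.
A generic great circle of the unit sphere meets them in infinitely many points, so $u$ vanishes on it. Thus $u=0$.

Let $\al\ge0$, and let $\Pi=\{\ell=0\}$ be one of the planes, where $\ell$ is a linear form.
Choose a homogeneous polynomial $P$ of degree $\al$ with $u=P$ on $\Pi$.
Then $u_1=(u-P)/\ell$ is analytic on $\R^3\setminus\{0\}$ and homogeneous of degree $\al-1$.
On any other plane $\Pi'$ of the family, $u-P$ is a polynomial that vanishes on the line $\Pi\cap\Pi'$. It is therefore divisible by $\ell|_{\Pi'}$.
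So $u_1$ is a polynomial on $\Pi'$, and the induction hypothesis applies to $u_1$.
This proves the claim and Theorem \ref{thm:lines}. \qed

\section{Testing on a family of curves}\label{sec:testing}

In Sections \ref{sec:local}--\ref{sec:cover} the dimension $d$ is arbitrary, $r>1$, and $0<s\le r$.
The family $\Ga$ is $r$-bounded and uniformly spanning, and $f$ is continuous and satisfies \eqref{eq:hyp}.

\subsection{Localization}\label{sec:local}
Fix $\chi\in\cC_c^\infty(U)$ and a compact neighborhood $K\subseteq U$ of $\supp\chi$. Put $b=\min\{r-1,1/2\}$; the derivatives $\ga'$, $\ga\in\Ga$, are uniformly $b$-H\"older.

Let $x\in K$ and $v=\lim\ga_n'(t_n)\in V(x)$. By the Arzel\`a--Ascoli theorem, a subsequence of $\ga_n(t_n+\cdot)$ converges in $\cC^1_{\loc}$ to a curve $\ga$ with $\ga(0)=x$ and $\ga'(0)=v$.
There is $t_0>0$, independent of $x$ and $v$, such that $\ga([-t_0,t_0])\subseteq U$.
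Let $\cF$ consist of all curves $t\mapsto\ga(t_0t)$ obtained in this way, together with the segments $t\mapsto x+t_0t\xi$, where $x\notin K$ and $|\xi|=1$.
If $t_0$ is small, these segments miss $\supp\chi$. The set $\cF$ satisfies (F1) and (F2).

From now on we write $f$ for $\chi f$, extended by zero to $\R^d$.
By Whitney's theorem and Lemma \ref{lem:order}(2), there are constants $(L,M)$ with which
\begin{equation}\label{eq:orders}
\text{$\ga$ is of order $r$ and $f\circ\ga$ is of order $s$, for all $\ga\in\cF$.}
\end{equation}
Put $\be=1$ if $s>1$. If $s\le1$, choose $\be\in(0,s)$ with $\be\ge s+1-r$. In both cases
\begin{equation}\label{eq:beta}
\be\le s\le r-1+\be ,
\end{equation}
and $f$ is $\be$-H\"older on $\R^d$, by Lemmas \ref{lem:order}(1) and \ref{lem:chain}.

\subsection{Blow-up}
Fix an integer $N\ge s$ and put $A=N+\frac12$. For a continuous function $g$ define
\[
E_g(x,\rho)=\min_{P\in\cP_N}\|g-P\|_{B(x,\rho)},\qquad e_g(x,\rho)=\sup_{R\ge1}R^{-A}E_g(x,R\rho).
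\]
Both quantities are finite for $g=f$.

\begin{proposition}\label{prop:blowup}
There is a constant $C_0$ with the following property. Let $x_n\in\R^d$, $\rho_n\to0$, and $\mu_n\ge e_f(x_n,\rho_n)$, where $\mu_n>0$ and $\rho_n^s/\mu_n\to0$.
Then there are $P_n\in\cP_N$ such that the functions $g_n=\mu_n^{-1}(f-P_n)(x_n+\rho_n\,\cdot)$ satisfy:
\begin{enumerate}
\item $|g_n(z)|\le C_0(1+|z|)^A$ for all $z\in\R^d$.
\item $|g_n(z)-g_n(z')|\le C_0|z-z'|^\be$ for $z,z'\in B_2$ and large $n$.
\item A subsequence of $(g_n)$ converges locally uniformly to a function $u\in\cS_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_n$ be a best approximation to $f$ on $B(x_n,\rho_n)$. Then $\|g_n\|_{B_1}\le1$, and for each $k\ge0$ there is $Q_k\in\cP_N$ with $\|g_n-Q_k\|_{B_{2^k}}\le2^{kA}$, where $Q_0=0$.
For $j<k$, the polynomial $Q_{j+1}-Q_j$ is bounded by $C2^{jA}$ on $B_{2^j}$, and hence by $C2^{jA}2^{(k-j)N}$ on $B_{2^k}$.
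Since $A>N$, summation over $j$ gives (1).

Fix $R\ge1$. On $B(x_n,\rho_n)$ we have $|P_n-f(x_n)|\le\mu_n+C\rho_n^\be$. Therefore
\[
|\nabla P_n|\le C_R\,(\mu_n+\rho_n^\be)/\rho_n\qquad\text{on }B(x_n,(L+2)R\rho_n).
\]
Let $\ga\in\cF$ with $\ga(0)\in B(x_n,R\rho_n)$, and put $\tilde\ga(t)=(\ga(\rho_nt)-x_n)/\rho_n$. Let $0<\tau\le R$ and let $n$ be large.
By \eqref{eq:orders}, on $[-\tau\rho_n,\tau\rho_n]$ the function $f\circ\ga$ is within $L(\tau\rho_n)^s$ of a polynomial,
and $\ga$ is within $L(\tau\rho_n)^r$ of a polynomial curve $c$. Both have degree at most $M$.
Replace $P_n\circ\ga$ by $P_n\circ c$, using the gradient bound.
We find that on $[-\tau,\tau]$ the function $g_n\circ\tilde\ga$ is within $\ep_n\tau^s$ of a polynomial of degree at most $NM$, where
\[
\ep_n=C_R\Big(\frac{\rho_n^s}{\mu_n}+\rho_n^{r-1}+\frac{\rho_n^{r-1+\be}}{\mu_n}\Big).
\]
By \eqref{eq:beta}, $\ep_n\to0$.

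For large $n$, Lemma \ref{lem:order}(1) and (1) now give $|g_n(\tilde\ga(t))-g_n(\tilde\ga(0))|\le C_R|t|^\be$ for $|t|\le1$.
The curves $\tilde\ga$ with $\ga\in\cF$, restricted to $[-1,1]$, satisfy (F1) and (F2) with the same constants as $\cF$.
By Lemma \ref{lem:chain} and (1), the $g_n$ are $\be$-H\"older on each ball, with a constant that depends only on the ball once $n$ is large.
This proves (2), and a subsequence converges locally uniformly to a continuous function $u$.

Let $z\in\R^d$ and $|\xi|=1$. Choose $\ga_n\in\cF$ with $\ga_n(0)=x_n+\rho_nz$ and $|\ga_n'(0)\cdot\xi|\ge a$.
Along a further subsequence $\ga_n'(0)\to v$, and then $\tilde\ga_n(t)\to z+tv$ locally uniformly, by (F1).
On each bounded interval, $u(z+tv)$ is thus a uniform limit of polynomials of degree at most $NM$.
Since $|v|\le L$ and $|v\cdot\xi|\ge a$, we conclude that $u\in\cS_d$.
\end{proof}

\subsection{A covering property}\label{sec:cover}
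Given $H\ge1$, we attach to the ball $B=B(x,\rho)$ the number
\[
\mu(B)=\max\{e_f(x,\rho),\,H\rho^s\}.
\]

\begin{proposition}\label{prop:cover}
There is a constant $C_1$ with the following property. For all $\kappa>\max\{d-4,0\}$ and $0<\eta\le1/2$ there are $H\ge1$ and $\rho_0,\theta_0>0$ such that
every ball $B$ of radius $\rho\le\rho_0$ is covered by finitely many balls $B_i$ of radii $\theta_i\rho$, where $\theta_0\le\theta_i\le\eta$.
Each $B_i$ is either \emph{regular} or \emph{singular}, and:
\begin{enumerate}
\item $\mu(B_i)\le\theta_i^s\mu(B)$ for the regular balls, and $\sum_{\mathrm{reg}}\theta_i^d\le C_1$.
\item $\mu(B_i)\le C_1\theta_i^\be\mu(B)$ for the singular balls, and $\sum_{\mathrm{sing}}\theta_i^\kappa\le\eta$.
\item There are no singular balls if $d\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C_1=\max\{3^d,3^AC_0\}$ and suppose that the assertion fails for some $\kappa$ and $\eta$.
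Then for each $n$ there is a ball $B(x_n,\rho_n)$ with $\rho_n\le1/n$ that has no such cover for $H=n$ and $\theta_0=1/n$.
Let $\mu_n$ be the value of $\mu$ on this ball. By Proposition \ref{prop:blowup} we may assume that $g_n\to u\in\cS_d$.

For $z\in B_1$ and $0<\theta\le1$ we have $e_f(x_n+\rho_nz,\rho_n\theta)=\mu_ne_{g_n}(z,\theta)$. By Proposition \ref{prop:blowup}(1),
\begin{equation}\label{eq:e}
e_{g_n}(z,\theta)\le\max\Big\{3^AC_0\theta^A,\ \sup_{\theta\le t\le1}(\theta/t)^AE_{g_n}(z,t)\Big\}.
\end{equation}
Together with Proposition \ref{prop:blowup}(2), this gives $e_{g_n}(z,\theta)\le C_1\theta^\be$ for large $n$.

By Theorem \ref{thm:lines}, the compact set $B_1\cap\Sing u$ has $\kappa$-dimensional Hausdorff measure zero, and it is empty if $d\le3$.
Cover it by the interiors of finitely many balls with centers in $B_1$ and radii $\theta_i\le\eta$ such that $\sum\theta_i^\kappa\le\eta$.
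These are the singular balls.

The rest of $B_1$ is a compact set $Z$ near which $u$ is analytic. So $E_u(z,t)\le C_ut^{N+1}$ for $z\in Z$ and $t\le1$, and \eqref{eq:e} yields
\[
e_{g_n}(z,\theta)\le C_u'\theta^A+\|g_n-u\|_{B_2},\qquad z\in Z .
\]
Since $A>s$, we can fix $\theta\le\eta$ such that $e_{g_n}(z,\theta)\le\theta^s$ for all $z\in Z$ and all large $n$.
Cover $Z$ by at most $(3/\theta)^d$ balls of radius $\theta$ with centers in $Z$. These are the regular balls.

Transfer all these balls by $z\mapsto x_n+\rho_nz$. The second entry in the definition of $\mu$ causes no difficulty, because $H(\theta_i\rho_n)^s\le\theta_i^s\mu_n\le\theta_i^\be\mu_n$.
For large $n$ we obtain a cover of $B(x_n,\rho_n)$ with all the required properties, a contradiction.
\end{proof}

We iterate the proposition as follows. Cover the $\rho_0$-neighborhood of $\supp f$ by finitely many balls of radius $\rho_0$.
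Given $\rho<\rho_0$, replace any ball of radius greater than $\rho$ by its cover, and continue until no such ball is left.
The result is a finite cover $\mathcal B_\rho$ of the same neighborhood by balls with radii in $[\theta_0\rho,\rho]$.
If $x\in B=B(y,\rho')\in\mathcal B_\rho$, then
\begin{equation}\label{eq:terminal}
E_f(x,\rho)\le E_f(y,2\rho)\le(2/\theta_0)^A\mu(B).
\end{equation}
Outside that neighborhood $E_f(x,\rho)=0$. We also note that
\begin{equation}\label{eq:diff}
|\De_h^{N+1}f(x)|\le2^{N+1}E_f(x,(N+1)|h|).
\end{equation}

\subsection{Sufficiency}
We prove (2) $\Rightarrow$ (1) in Theorem \ref{thm:main}. Since $d\le3$, all balls in Proposition \ref{prop:cover} are regular.
Hence the ratio $\mu(B)/(\operatorname{radius}B)^s$ does not increase during the iteration, and $\mu(B)\le C\rho^s$ for $B\in\mathcal B_\rho$, with $C$ independent of $\rho$.
By \eqref{eq:terminal} and \eqref{eq:diff}, $|\De_h^{N+1}f|\le C|h|^s$ for small $h$. As $f$ is bounded, $f\in\La_s(\R^d)$.
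The cutoff function $\chi$ was arbitrary, so the original function lies in $\La_s^{\loc}(U)$. \qed

\subsection{Necessity}
We prove (1) $\Rightarrow$ (2) in Theorem \ref{thm:main}. This part is valid in every dimension.
Assume (1), and suppose that the spanning condition fails on the compact set $K$. Let $K'\subseteq U$ be a compact neighborhood of $K$.
The continuous functions supported in $K'$ that satisfy \eqref{eq:hyp} form a Banach space $X$, with norm $\|f\|_X=\|f\|_{K'}+\sup_\ga\|f\circ\ga\|_{\La_s}$.
By (1) and the closed graph theorem,
\begin{equation}\label{eq:closedgraph}
\|f\|_{\La_s}\le C\|f\|_X,\qquad f\in X .
\end{equation}

Let $0<\ep<1$. There are $x\in K$ and a unit vector $\xi$ with $|v\cdot\xi|<\ep$ for all $v\in V(x)$.
So for small $\rho>0$ we have $|\ga'(t)\cdot\xi|\le\ep$ whenever $\ga\in\Ga$ and $\ga(t)\in B(x,\rho)$.
We also require $B(x,\rho)\subseteq K'$ and $\rho^b\le\ep$, where $b=\min\{r-1,1/2\}$.
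Let $D$ be the linear map that fixes $\xi^\perp$ and sends $\xi$ to $\xi/\ep$.
Fix a smooth function $\psi$ supported in the open unit ball with $\psi(0)=1$, and put
\[
f(y)=\rho^s\psi\big(D(y-x)/\rho\big),\qquad m=\lfloor r\rfloor\lceil r\rceil+1 .
\]
For $h=\ep\rho\xi$ we have $|\De_h^mf(x)|=\rho^s$. Hence $\|f\|_{\La_s}\ge c\,\ep^{-s}$, with $c>0$ independent of $\ep$.

On the other hand, we claim that $|\De_h^m(f\circ\ga)(t)|\le C|h|^s$ for all $\ga\in\Ga$ and $t,h\in\R$, with $C$ independent of $\ep$.
This is clear if $|h|\ge\rho$. If $|h|<\rho$, we may assume that $\ga(t_1)\in B(x,\rho)$ for one of the nodes $t_1=t+jh$, $0\le j\le m$. Consider
\[
\zeta(\tau)=D\big(\ga(t_1+m\rho\tau)-x\big)/\rho,\qquad|\tau|\le1 .
\]
We have $|D\ga'(t_1)|\le C$ and $\rho^{r-1}/\ep\le\rho^b/\ep\le1$. Therefore $\zeta$ is $C$-Lipschitz and of order $r$ with constants $(C,\lfloor r\rfloor)$.
By Lemma \ref{lem:order}(2), $\psi\circ\zeta$ is within $C(|h|/\rho)^r$ of a polynomial of degree less than $m$ for $|\tau|\le|h|/\rho$.
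This range contains all the nodes, so $|\De_h^m(f\circ\ga)(t)|\le C\rho^s(|h|/\rho)^r\le C|h|^s$.

Thus $\|f\|_X\le C$. For small $\ep$ this contradicts \eqref{eq:closedgraph}, and the proof of Theorem \ref{thm:main} is complete. \qed

\section{In dimension four and beyond}\label{sec:four}

\subsection{Proof of Theorem \ref{thm:codim}}
We keep the setting of Sections \ref{sec:local}--\ref{sec:cover}, with $d\ge4$ and $s>1$, so that $\be=1$.

\begin{proposition}\label{prop:Lp}
Let $0<p<\infty$ and $0<\si<\min\{s,1+4/p\}$. Then, for small $\rho$,
\[
\int_{\R^d}E_f(x,\rho)^p\,dx\le C\rho^{\si p}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:cover} with $\kappa=d+p-\si p>d-4$ and with $\eta$ so small that $C_1\eta^{(s-\si)p}+C_1^p\eta\le1$.
Put $w(B)=\mu(B)^p(\operatorname{radius}B)^{d-\si p}$. For the cover of a ball $B$ we obtain
\[
\sum_iw(B_i)\le w(B)\Big(\sum_{\mathrm{reg}}\theta_i^{d+(s-\si)p}+C_1^p\sum_{\mathrm{sing}}\theta_i^\kappa\Big)\le w(B).
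\]
Hence $\sum_{B\in\mathcal B_\rho}w(B)$ is bounded independently of $\rho$. By \eqref{eq:terminal},
\[
\int E_f(x,\rho)^p\,dx\le C\sum_{B\in\mathcal B_\rho}\mu(B)^p\rho^d\le C\rho^{\si p}\sum_{B\in\mathcal B_\rho}w(B).\qedhere
\]
\end{proof}

Part (1) of the theorem follows from the proposition and \eqref{eq:diff}, together with the embedding $B^\si_{p,\infty}\subseteq W^{2,p}$ for $\si>2$.

For part (2) we may assume that $h$ is not an integer, since the bound is continuous in $h$. Put
\[
X_k=\{x:E_f(x,2^{-k})>2^{-kh}\}.
\]
Suppose that $x$ lies in only finitely many $X_k$, and let $P_k\in\cP_N$ be a best approximation to $f$ on $B(x,2^{-k})$.
The coefficient of $(y-x)^\iota$ in $P_{k+1}-P_k$ is $O(2^{-k(h-|\iota|)})$.
So the coefficients of $P_k$ with $|\iota|<h$ converge at this rate, and those with $|\iota|>h$ are $O(2^{k(|\iota|-h)})$.
Let $P$ be the polynomial formed by the limits of the former. Then $|f-P|=O(2^{-kh})$ on $B(x,2^{-k})$, that is, $f$ is $\cC^h$ at $x$.

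If $x\in X_k$, then $E_f(\cdot,2^{1-k})>2^{-kh}$ on $B(x,2^{-k})$.
By Proposition \ref{prop:Lp}, a family of disjoint balls of radius $2^{-k}$ with centers in $X_k$ has at most $C2^{k(d-(\si-h)p)}$ members.
The same number of balls of radius $2^{1-k}$ covers $X_k$.
Take $p=4/(s-1)$, so that every $\si\in(0,s)$ is admissible. We obtain $\dim(\limsup X_k)\le d-(\si-h)p$, and letting $\si\to s$ gives (2).

For (3), fix $h$ and let $s\to\infty$ in (2). Then take the union of the exceptional sets over all integers $h$. \qed

\subsection{Proof of Theorem \ref{thm:example}}
First let $d=4$, and identify $x$ with the quaternion $x_1+x_2i+x_3j+x_4k$.
Let $q$ be an imaginary unit quaternion, and let $\pi_q$ be the orthogonal projection onto the span of $1$ and $q$.
Left multiplication by $q$ is an orthogonal complex structure that commutes with $\pi_q$. Hence, for $y=(\al+\be q)x$ with real $\al$ and $\be$,
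\[
|y|^2=(\al^2+\be^2)|x|^2,\qquad|\pi_qy|^2=(\al^2+\be^2)|\pi_qx|^2 .
\]
So $|\pi_qy|^2/|y|^2$ is constant on the plane spanned by $x$ and $qx$, for each $x\ne0$. Now
\[
u(x)=\frac{|\pi_ix|^2\,|\pi_jx|^2\,|\pi_kx|^2}{|x|^2}.
\]
Therefore $u$ is a homogeneous polynomial of degree $4$ on each of the planes spanned by $x$ and $qx$, where $q\in\{i,j,k\}$.
Its coefficients in orthonormal coordinates are uniformly bounded, since $|u(y)|\le|y|^4$.
The four lines through $x\ne0$ with the mutually orthogonal directions $x$, $ix$, $jx$, $kx$ lie in these planes, and so does every line through $0$.
For $d>4$ we add the remaining coordinate directions, along which $u$ is constant.

The form $x_1^2+\dots+x_4^2$ is irreducible and divides none of the three factors of the numerator. So $u$ is not a polynomial.
If $u$ were $\cC^h$ at a point of $\{0\}\times\R^{d-4}$ for some $h>4$, then by homogeneity in $(x_1,\dots,x_4)$ it would equal the quartic part of its Taylor polynomial there. This is impossible.

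Finally, let $\Ga$ be the family of all the lines above, parameterized with unit speed, and let $\chi\in\cC_c^\infty(\R^d)$ equal $1$ near $0$.
Then $\Ga$ is uniformly spanning and $r$-bounded for every $r$, and $f=\chi u$ satisfies \eqref{eq:hyp} for every $s$.
But $f\notin\La_s^{\loc}$ for $s>4$, and the exceptional set in Theorem \ref{thm:codim}(3) contains a ball in $\{0\}\times\R^{d-4}$. \qed

\begin{remark}\label{rem:dense}
The same argument applies to $|x|^{-2}\prod_{l=1}^n|\pi_{q_l}x|^2$, for any imaginary unit quaternions $q_1,\dots,q_n$ with $n\ge2$.
This function is not smooth, and it is a polynomial on every plane spanned by $x$ and $q_lx$.
Every direction at $x\ne0$ lies in the span of $x$ and $qx$ for some imaginary unit quaternion $q$.
So if the $q_l$ are $\ep$-dense among all such $q$, then at every point the lines on which the function is a polynomial have $\ep$-dense directions.
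In particular, one can choose lines arbitrarily close to the coordinate directions.
\end{remark}

\begin{remark}
Some questions for $d\ge4$ remain open. We have no intrinsic description of the families that satisfy Theorem \ref{thm:main}(1).
For $s<1$ uniform spanning suffices in every dimension, by Lemma \ref{lem:chain}, and for $s>4$ it does not; the range $1\le s\le4$ is not settled here.
In Theorem \ref{thm:codim}(1), the example shows that $1+4/p$ cannot be replaced by anything larger than $4+4/p$. We do not know the best constant term.
\end{remark}

\end{document}
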